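\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textbf{A short proof of two-mode stability for multi-marginal optimal transport maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs, with explicit constants, of the stability theorems of Han and Zhu for multi-marginal optimal transport with barycentric quadratic cost. Their two-mode estimate follows from the definition of optimality, by replacing one coordinate of the optimal plan at a time. No duality is needed for it. Their $\frac14$-H\"older estimate then follows from Kantorovich duality and a telescoping bound for second differences of a convex function. We use no two-marginal stability theorem, no subgradient-oscillation estimate and no theory of Wasserstein barycenters. Optimality of the exponent $\frac14$ and of the dependence on the weights is checked on a single example with three atoms.
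\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Han and Zhu \cite{HZ} determined how the optimal maps of the quadratic multi-marginal problem respond to a change of the target marginals. They showed that the maps are $\frac12$-H\"older stable up to the motion of their weighted mean, and $\frac14$-H\"older stable when the source has bounded density. This note derives both results from the fact that the cost is, up to functions of a single variable, affine in each coordinate.

\paragraph{Multi-marginal optimal transport.}
Let $N\geq3$, and let $\lambda_1,\dots,\lambda_N$ be positive weights with sum $1$. The barycentric quadratic cost on $(\R^n)^N$ is
\[
 c(x_1,\dots,x_N):=\min_{y\in\R^n}\sum_{i=1}^N\frac{\lambda_i}{2}|x_i-y|^2
 =\frac12\sum_{1\leq i<j\leq N}\lambda_i\lambda_j|x_i-x_j|^2 .
\]
Throughout, $S,Y\subseteq\R^n$ are compact, the source $\rho\in\mathcal P(S)$ is absolutely continuous, and $\mu_2,\dots,\mu_N\in\mathcal P(Y)$. By the theorem of Gangbo and \'Swi\k{e}ch \cite{GS} (see \cite[Section~4]{AC} for the weighted form), exactly one plan $\pi$ with marginals $(\rho,\mu_2,\dots,\mu_N)$ minimizes $\int c\dd\pi$, and it has the form
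\[
 \pi=T_\#\rho,\qquad T=(T_1,T_2,\dots,T_N),\qquad T_1=\Id .
\]
For a second tuple $\tilde\mu_2,\dots,\tilde\mu_N\in\mathcal P(Y)$ with the same source, we mark the corresponding objects with a tilde. We put
\[
 D:=\diam(S\cup Y),\qquad \delta:=\sum_{i=2}^N\lambda_iW_1(\mu_i,\tilde\mu_i)\leq D .
\]

\paragraph{The two modes.}
The weighted mean
\[
 B:=\sum_{i=1}^N\lambda_iT_i
\]
is called the barycenter map, or external mode, in \cite{HZ}. The positions of $T_2,\dots,T_N$ relative to one another are the internal modes. The map $B$ transports $\rho$ to the Wasserstein barycenter of the marginals \cite{AC}, but we shall use only its definition.

\paragraph{Main results.}
The first theorem is the two-mode estimate \cite[Theorem~1.2]{HZ}. It requires no bound on the density of $\rho$.

\begin{theorem}\label{main}
For all target tuples as above,
\begin{equation}\label{eq:two-mode}
 \sum_{i=2}^N\lambda_i^2\|T_i-\tilde T_i\|_{L^2(\rho)}^2
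 \leq 2D\delta+\|B-\tilde B\|_{L^2(\rho)}^2 .
\end{equation}
Consequently,
\[
 \sum_{i=2}^N\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}
 \leq\sqrt{N-1}\,\Bigl((2D\delta)^{1/2}+\|B-\tilde B\|_{L^2(\rho)}\Bigr).
\]
\end{theorem}

For a bounded density, the external mode is also controlled by $\delta$. The result is \cite[Theorem~1.3]{HZ}.

\begin{theorem}\label{quarter}
Suppose that $\rho$ has bounded density, and set $K:=\lambda_1^{-1}D^{n+3}\|\rho\|_{L^\infty}$. Then
\[
 \sum_{i=2}^N\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}
 \leq\sqrt{6n(N-1)}\,(K\delta)^{1/4}.
\]
For $n\geq2$ and any choice of weights, the exponent $\frac14$ cannot be increased, even when $\rho$ is uniform on a cube.
\end{theorem}

As in \cite[Corollary~1.5 and Theorem~1.7]{HZ}, Theorem~\ref{main} gives a square-root bound whenever the external mode does not move.

\begin{corollary}\label{self}
If $B=\tilde B$, then
\[
 \sum_{i=2}^N\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}\leq\bigl(2(N-1)D\delta\bigr)^{1/2}.
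\]
This applies with $\tilde\mu_i=\mu_{\sigma(i)}$ and $\tilde T_i=T_{\sigma(i)}$ for every permutation $\sigma$ of $\{2,\dots,N\}$ that preserves the weights. In particular, for $i,j\geq2$ with $\lambda_i=\lambda_j$,
\[
 \|T_i-T_j\|_{L^2(\rho)}\leq2D^{1/2}(\lambda_i+\lambda_j)^{-1/2}W_1^{1/2}(\mu_i,\mu_j).
\]
The H\"older exponent $\frac12$ is optimal in every dimension.
\end{corollary}

The weight factor is also optimal. This is \cite[Proposition~1.9(b)]{HZ}, proved there with a source made of infinitely many separated cells. The tools used for Theorems~\ref{main} and~\ref{quarter} give it for the cube.

\begin{proposition}\label{weights}
Let $n\geq2$, let $\rho$ be uniform on $S=[-1,1]^n$, and let $Y$ be the closed unit ball. If $\theta>0$ and $\gamma>\frac12-2\theta$, there is no constant $C$ such that
\[
 \|T_2-T_3\|_{L^2(\rho)}\leq C(\lambda_2+\lambda_3)^\gamma W_1^\theta(\mu_2,\mu_3)
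\]
for all target tuples and all weights with $\lambda_1\geq\frac12$ and $\lambda_2=\lambda_3$.
\end{proposition}

\paragraph{Relation to the original proof.}
The only earlier proof of Theorems~\ref{main} and~\ref{quarter} that we know is the one in \cite{HZ}. There, the two-mode estimate starts from dual potentials and an exact identity for the Kantorovich defect. The identity is rewritten in internal coordinates and integrated against a glued plan with $2N-1$ marginals, and a second gluing compares the two optimal values. Here these steps are replaced by the inequality of Lemma~\ref{lem:replace}, added to its counterpart for the other tuple.

The ingredients of that lemma are classical. Studying an optimal multi-marginal plan through the couplings of its coordinates with their sum goes back to Knott and Smith \cite{KS} and R\"uschendorf and Uckelmann \cite{RU}. Gluing along a $W_1$-optimal plan is standard, and is done in \cite{HZ} for all targets at once. The simplification comes from gluing in one coordinate only, so that the objective changes linearly.

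For the $\frac14$ estimate, Han and Zhu pass to the barycenter problem and combine its dual optimality condition with a two-marginal stability theorem. We work directly with the source potential of the multi-marginal problem. This idea is taken from their treatment of pairwise costs \cite[Section~3.3]{HZ}, where the analytic input is a theorem of Ford \cite{Ford}.

\paragraph{Relation to two-marginal stability.}
After work of Berman \cite{Berman}, Delalande and M\'erigot \cite{DM}, and Cazelles, Pauwels and Portales \cite{CPP}, among others, M\'erigot \cite{Merigot} obtained the exponent $\frac14$ for two marginals. His proof and Ford's extension rest on integral bounds for the oscillation of a subdifferential over small balls, due to Carlier, Delalande and M\'erigot \cite{CDM} and to Ford \cite[Theorem~2.2]{Ford}. Ford's bound is proved with an interior gradient estimate, the BV Poincar\'e inequality and the Hessian measure. Wang and Wang \cite{WW} gave another proof, by Moreau--Yosida or heat regularization of the potential.

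Lemma~\ref{lem:gap} is an estimate of the same kind, and it ends with the same optimization over a length scale. Its proof uses only the second difference of the potential along a coordinate line, whose integral telescopes. This quantity can be viewed as a two-point version of the heat regularization error in \cite{WW}.

Sharpness of $\frac14$ for two marginals is due to Letrouit \cite{Letrouit}. The use of three-atom targets and a uniform source on a cube comes from \cite{OpenAI}. We verify the required properties of our example directly.

\paragraph{Organization of the paper.}
Section~\ref{sec:mode} proves Theorems~\ref{main} and~\ref{quarter}. Besides the theorem of Gangbo and \'Swi\k{e}ch, which defines the maps, it quotes only Kantorovich duality, and only for Theorem~\ref{quarter}. Section~\ref{sec:weights} proves Corollary~\ref{self} and Proposition~\ref{weights}. We do not revisit the weight-uniform bound of \cite[Corollary~1.8]{HZ} or the other costs in \cite[Section~3]{HZ}.

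\section{The Stability Estimates}\label{sec:mode}

\subsection{Replacing one coordinate}
The statements are invariant under a common translation of $S$ and $Y$. We therefore assume $0\in S$, so that $|x|\leq D$ on $S\cup Y$. Set
\[
 b(x_1,\dots,x_N):=\sum_{1\leq i<j\leq N}\lambda_i\lambda_j\langle x_i,x_j\rangle .
\]
Since $c+b$ is a sum of functions of one variable, $T_\#\rho$ maximizes $\int b\dd\pi$ among plans with the same marginals. As a function of $x_i$ alone, $b$ is affine with gradient $\lambda_i\sum_{j\neq i}\lambda_jx_j$. Accordingly, define
\[
 P_i:=\sum_{j\neq i}\lambda_jT_j=B-\lambda_iT_i,\qquad\text{so that }|P_i|\leq D .
\]

Let $i\geq2$, and let $X$ and $Z$ be random vectors on a common probability space, with laws $\rho$ and $\mu_i$. Replacing the $i$th coordinate of $T(X)$ by $Z$ preserves all marginals, so it cannot increase the expectation of $b$. That is,
\begin{equation}\label{eq:replace}
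 \E\bigl\langle P_i(X),\,Z-T_i(X)\bigr\rangle\leq0 .
\end{equation}

\begin{lemma}\label{lem:replace}
For $i=2,\dots,N$,
\[
 \int\langle P_i,\tilde T_i-T_i\rangle\dd\rho\leq D\,W_1(\mu_i,\tilde\mu_i).
\]
\end{lemma}
\begin{proof}
Disintegrate a $W_1$-optimal plan between $\tilde\mu_i$ and $\mu_i$ as $\tilde\mu_i(\mathrm dy)\,\kappa_y(\mathrm dz)$. Let $X$ have law $\rho$ and, given $X$, draw $Z$ from $\kappa_{\tilde T_i(X)}$. Then $Z$ has law $\mu_i$, and $\E|\tilde T_i(X)-Z|=W_1(\mu_i,\tilde\mu_i)$. By \eqref{eq:replace},
\[
 \E\bigl\langle P_i(X),\tilde T_i(X)-T_i(X)\bigr\rangle
 \leq\E\bigl\langle P_i(X),\tilde T_i(X)-Z\bigr\rangle
 \leq D\,W_1(\mu_i,\tilde\mu_i).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
Add Lemma~\ref{lem:replace} to the same inequality with the two tuples exchanged. Since $P_i-\tilde P_i=(B-\tilde B)-\lambda_i(T_i-\tilde T_i)$, the result is
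\[
 \lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}^2
 \leq2D\,W_1(\mu_i,\tilde\mu_i)+\int\langle B-\tilde B,\,T_i-\tilde T_i\rangle\dd\rho .
\]
Multiply by $\lambda_i$ and sum over $i\geq2$. As $\sum_{i\geq2}\lambda_i(T_i-\tilde T_i)=B-\tilde B$, this is \eqref{eq:two-mode}. The second assertion follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Approximate subgradients}
To control $B-\tilde B$, we show that an approximate subgradient of a convex function is close, on average, to an exact one.

\begin{lemma}\label{lem:gap}
Let $\rho$ have bounded density and be supported in a cube $Q$ of side $\ell$ with edges parallel to the axes. Let $u:\R^n\to\R$ be convex and $L$-Lipschitz. Let $p,q$ be Borel vector fields and $r\geq0$ a Borel function such that, for $\rho$-a.e.\ $x$ and all $h\in\R^n$,
\begin{equation}\label{eq:subgradients}
 \begin{aligned}
 \langle p(x),h\rangle&\leq u(x+h)-u(x),\\
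 \langle q(x),h\rangle&\leq u(x+h)-u(x)+r(x).
 \end{aligned}
\end{equation}
Then
\[
 \|p-q\|_{L^1(\rho)}^2\leq8n^2L\,\ell^{n-1}\|\rho\|_{L^\infty}\int r\dd\rho .
\]
\end{lemma}
\begin{proof}
Fix $s>0$ and a coordinate vector $e$. Adding the first inequality at $h=\pm se$ to the second at $h=\mp se$ gives
\begin{equation}\label{eq:second-difference}
 s\,|\langle p(x)-q(x),e\rangle|\leq\bigl[u(x+se)-2u(x)+u(x-se)\bigr]+r(x).
\end{equation}
Along a line $x=z+te$, the bracket equals $k(t)-k(t-s)$, where $k(t):=u(z+te+se)-u(z+te)$ satisfies $|k|\leq Ls$. Its integral over any interval telescopes:
\[
 \int_\alpha^\beta\bigl(k(t)-k(t-s)\bigr)\dd t
 =\int_{\beta-s}^\beta k(t)\dd t-\int_{\alpha-s}^\alpha k(t)\dd t\leq2Ls^2 .
\]
By Fubini's theorem, the Lebesgue integral of the bracket over $Q$ is at most $2L\ell^{n-1}s^2$. The bracket is nonnegative by convexity, so its $\rho$-integral is at most $\|\rho\|_{L^\infty}$ times this bound. Integrating \eqref{eq:second-difference} and summing over the $n$ coordinate vectors, we obtain
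\[
 \|p-q\|_{L^1(\rho)}\leq n\Bigl(2L\,\ell^{n-1}\|\rho\|_{L^\infty}\,s+\frac1s\int r\dd\rho\Bigr).
\]
Take the infimum over $s>0$.
\end{proof}

\subsection{Proof of Theorem \ref{quarter}}\label{subsec:quarter}
Write $S_1=S$ and $S_i=Y$ for $i\geq2$. We use Kantorovich duality for a continuous cost on a product of compact sets \cite{Kellerer}: there are bounded Borel functions $u_i:S_i\to\R$ such that
\[
 R(x_1,\dots,x_N):=\sum_{i=1}^N\lambda_iu_i(x_i)-b(x_1,\dots,x_N)
\]
is nonnegative on $S_1\times\dots\times S_N$ and $R\circ T=0$ $\rho$-a.e.

As usual, we replace $u_i$, for $i=N,N-1,\dots,1$ in turn, by the function
\[
 \R^n\ni x_i\longmapsto\frac1{\lambda_i}\,\sup_{x_j\in S_j,\ j\neq i}
 \Bigl\{b(x_1,\dots,x_N)-\sum_{j\neq i}\lambda_ju_j(x_j)\Bigr\}.
\]
Each replacement keeps $R$ nonnegative on the product and does not increase it, so $R\circ T=0$ still holds $\rho$-a.e. Each new $u_i$ is a finite-valued supremum of affine functions with slopes of norm at most $D$. It is thus convex and $D$-Lipschitz on $\R^n$. Since $u_1$ is replaced last, $R\geq0$ on all of $\R^n\times Y^{N-1}$. We choose $\tilde u_i$ and $\tilde R$ in the same way.

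\begin{proof}[Proof of Theorem \ref{quarter}]
The difference $R-\tilde R$ equals $\sum_i\lambda_i(u_i-\tilde u_i)(x_i)$, and each $u_i-\tilde u_i$ is $2D$-Lipschitz. Integrate this difference against $\tilde T_\#\rho-T_\#\rho$. The source term cancels, and $R\circ T=\tilde R\circ\tilde T=0$ $\rho$-a.e., so
\begin{equation}\label{eq:defect}
 \int R\circ\tilde T\dd\rho+\int\tilde R\circ T\dd\rho
 =\sum_{i=2}^N\lambda_i\int(u_i-\tilde u_i)\dd(\tilde\mu_i-\mu_i)\leq2D\delta .
\end{equation}
Both integrals on the left are nonnegative.

Since $b$ is affine in its first variable, for $x,h\in\R^n$ and $x_2,\dots,x_N\in Y$ we have
\begin{align*}
 0&\leq R(x+h,x_2,\dots,x_N)\\
 &=R(x,x_2,\dots,x_N)+\lambda_1\Bigl(u_1(x+h)-u_1(x)-\Bigl\langle\sum_{j=2}^N\lambda_jx_j,h\Bigr\rangle\Bigr).
\end{align*}
Choosing first $x_j=T_j(x)$ and then $x_j=\tilde T_j(x)$ gives \eqref{eq:subgradients} with
\[
 u=u_1,\qquad p=P_1,\qquad q=\tilde P_1,\qquad r=\lambda_1^{-1}R\circ\tilde T .
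\]
Here $p-q=B-\tilde B$, which is bounded by $D$, and $S$ lies in a cube of side $D$ with edges parallel to the axes. Lemma~\ref{lem:gap} with $L=\ell=D$ and \eqref{eq:defect} yield
\[
 \|B-\tilde B\|_{L^2(\rho)}^4\leq D^2\|B-\tilde B\|_{L^1(\rho)}^2\leq16n^2K\delta .
\]
Since $D^n\|\rho\|_{L^\infty}\geq1$, we have $K\geq D^3$. Together with $\delta\leq D$, this gives $2D\delta\leq2(K\delta)^{1/2}$. The right-hand side of \eqref{eq:two-mode} is therefore at most $(2+4n)(K\delta)^{1/2}\leq6n(K\delta)^{1/2}$, and the Cauchy--Schwarz inequality proves the estimate.

\medskip
\textbf{Optimality of the exponent.}
Let $n\geq2$, let $\rho$ be uniform on $S=[-1,1]^n$, and let $Y$ be the closed unit ball. Denote the first two coordinates of $x$ by $\xi$ and $\eta$. For $0<a\leq\frac12$ and $t\in\{0,a\}$, set
\[
 g_t(x):=\max\{\xi,\,-\xi,\,a+t\eta\},\qquad G_t:=\nabla g_t .
\]
On $S$ we have $0\leq a+t\eta\leq1$, so the cell $\{|\xi|<a+t\eta\}$ has mass $\frac12\int_{-1}^1(a+t\eta)\dd\eta=a$. By symmetry in $\xi$,
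\[
 \nu_t:=(G_t)_\#\rho=\frac{1-a}{2}(\delta_{e_1}+\delta_{-e_1})+a\,\delta_{te_2}.
\]
On $A:=\{a<|\xi|<a+a\eta\}$ we have $G_0=\pm e_1$ and $G_a=ae_2$. Thus
\begin{equation}\label{eq:example}
 W_1(\nu_0,\nu_a)\leq a^2,\qquad\rho(A)=\frac a4,\qquad|G_0-G_a|\geq1\ \text{ on }A .
\end{equation}

Take $\mu_2=\nu_0$, $\tilde\mu_2=\nu_a$, and all other targets equal to $\delta_0$. Then $b$ reduces to $\lambda_1\lambda_2\langle x_1,x_2\rangle$. The convex conjugate $g_t^*$ is finite at the atoms of $\nu_t$, and Fenchel's inequality $\langle x,y\rangle\leq g_t(x)+g_t^*(y)$ is an equality for $y=G_t(x)$. Hence $G_t$ is optimal, so $T_2=G_0$ and $\tilde T_2=G_a$. By \eqref{eq:example},
\[
 \sum_{i=2}^N\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}\geq\frac{\lambda_2}{2}\,a^{1/2},
 \qquad\delta\leq\lambda_2a^2 .
\]
Letting $a\downarrow0$ excludes every exponent larger than $\frac14$.
\end{proof}

\section{Self-Comparison and Weight Dependence}\label{sec:weights}

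\subsection{Proof of Corollary \ref{self}}
The deduction and the example below are those of \cite{HZ}.

\begin{proof}[Proof of Corollary \ref{self}]
The first bound is Theorem~\ref{main} with $B=\tilde B$. A weight-preserving permutation $\sigma$ leaves $c$ invariant. By uniqueness, the targets $\mu_{\sigma(i)}$ have optimal maps $T_{\sigma(i)}$, whose weighted mean with $\Id$ is again $B$. When $\sigma$ exchanges $i$ and $j$, \eqref{eq:two-mode} reads
\[
 2\lambda_i^2\|T_i-T_j\|_{L^2(\rho)}^2\leq4D\lambda_iW_1(\mu_i,\mu_j),
\]
which is the pairwise bound. For optimality, take equal weights, $\mu_2=(1-\epsilon)\delta_0+\epsilon\delta_{e_1}$ and $\mu_i=\delta_0$ for $i\geq3$. Then $\|T_2-T_3\|_{L^2(\rho)}^2=\epsilon=W_1(\mu_2,\mu_3)$ for every $0<\epsilon<1$.
\end{proof}

\subsection{Proof of Proposition \ref{weights}}
We put both measures $\nu_0,\nu_a$ of \S\ref{subsec:quarter} into one target tuple. When their weights are a small multiple of $a$, they interact so weakly that the optimal maps agree with $G_0$ and $G_a$ on at least half of $A$.

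\begin{proof}[Proof of Proposition \ref{weights}]
Let $\lambda_2=\dots=\lambda_N=\lambda:=a/(128n^2)$, with $a$ so small that $\lambda_1=1-(N-1)\lambda\geq\frac12$. Take $\mu_2=\nu_0$, $\mu_3=\nu_a$, and $\mu_i=\delta_0$ for $i\geq4$. Then $P_2(x)=\lambda_1x+\lambda T_3(x)$ with $|T_3|\leq1$. Applying \eqref{eq:replace} with $Z=G_0(X)$ gives
\[
 J:=\int\langle x,G_0(x)-T_2(x)\rangle\dd\rho(x)\leq2\lambda\|G_0-T_2\|_{L^1(\rho)} .
\]
By Fenchel's inequality, \eqref{eq:subgradients} holds with $u=g_0$, $p=G_0$, $q=T_2$ and
\[
 r(x):=g_0(x)+g_0^*(T_2(x))-\langle x,T_2(x)\rangle\geq0 .
\]
The maps $T_2$ and $G_0$ have the same law, and $g_0(x)+g_0^*(G_0(x))=\langle x,G_0(x)\rangle$ a.e. Hence $\int r\dd\rho=J$. Lemma~\ref{lem:gap}, with $L=1$, $\ell=2$ and $\|\rho\|_{L^\infty}=2^{-n}$, now gives
\[
 \|G_0-T_2\|_{L^1(\rho)}^2\leq4n^2J\leq8n^2\lambda\|G_0-T_2\|_{L^1(\rho)} .
\]
Distinct atoms of $\nu_t$ are at distance at least $1$ from each other, so
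\[
 \rho(T_2\neq G_0)\leq\|G_0-T_2\|_{L^1(\rho)}\leq8n^2\lambda=\frac a{16}.
\]
The same argument with $g_a$ gives $\rho(T_3\neq G_a)\leq a/16$. By \eqref{eq:example}, $|T_2-T_3|\geq1$ on a set of mass at least $a/8$. Therefore
\[
 \frac{\|T_2-T_3\|_{L^2(\rho)}}{(2\lambda)^\gamma W_1^\theta(\mu_2,\mu_3)}
 \geq\frac{(64n^2)^\gamma}{\sqrt8}\,a^{\frac12-2\theta-\gamma},
\]
and the right-hand side tends to infinity as $a\downarrow0$.
\end{proof}

\end{document}
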